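\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cz}{\mathcal{C}_0(\Omega)}
\newcommand{\Hz}{H^1_0(\Omega)}
\newcommand{\Hloc}{\dot H^1_{loc}(\Omega)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{A short existence proof for semilinear elliptic systems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's existence theorem for the system
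$-\frac12\Delta u=f(x,u)+\mu$ with zero boundary values on an arbitrary
bounded open set. Here $\mu$ is a bounded diffuse vector measure, and $f$
is locally quasi-integrable and satisfies the angle condition. The a priori
estimates come from testing with projections onto a ball and a cone. The
stochastic equation is then obtained as a weak limit between two fixed
positive times. All conclusions of the theorem are recovered. In addition,
the solution has truncations in $H^1_0$ and belongs to $W^{1,q}_0$ for
$1\le q<d/(d-1)$.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{{\em Key words:} elliptic system, diffuse measure, angle
condition, truncation, Brownian motion.}
\endgroup

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^d$, $d\ge2$, with no assumption on
its boundary. This note concerns the Dirichlet problem
\begin{equation}\label{eq:main}
-\tfrac12\Delta u=f(x,u)+\mu\quad\text{in }\Omega,\qquad
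u=0\quad\text{on }\partial\Omega,
\end{equation}
for a function $u:\Omega\to\R^n$. The map $f:\Omega\times\R^n\to\R^n$ is
measurable in $x$, and the hypotheses, in the notation of
Section~\ref{sec:prelim}, are the following.
\begin{enumerate}
\item[(A1)] The components of $\mu$ are bounded diffuse measures.
\item[(A2)] $g_k:=\sup_{|y|\le k}|f(\cdot,y)|$ belongs to
$qL^1_{loc}(\Omega)$ for each $k\ge0$.
\item[(A3)] $f(x,\cdot)$ is continuous for a.e.\ $x$.
\item[(A4)] $\langle f(x,y),y\rangle\le0$ for a.e.\ $x$ and all $y\in\R^n$.
\end{enumerate}
Hypothesis (A4) is known as the angle condition; see Landes \cite{L}.

Orsina and Ponce \cite{OP} solved \eqref{eq:main} for $n=1$, and for
certain systems of two equations with componentwise monotone $f$. In those
cases one has the absorption estimate $\|f(\cdot,u)\|_{L^1}\le C\|\mu\|$.
For general systems (A4) gives no sign information on the part of $f(x,y)$
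orthogonal to $y$, and the argument for this estimate breaks down.
Klimsiak \cite[Theorem 3.5]{K1} proved that under (A1)--(A4) there is
nevertheless a solution in a probabilistic sense, that it has a fine
gradient, and that this gradient represents the martingale in the
stochastic equation. His proof estimates the energy of approximate
solutions on finely open sets and turns these estimates into Sobolev bounds
by means of resolvents of the process killed outside those sets. It then
passes to the limit through Ces\`aro means, quasi-everywhere convergence
and a Borel--Cantelli argument. It also draws on the theory of backward
stochastic equations developed in \cite{KR1}.

Two later papers are close to our subject. In \cite{K2} existence is
extended to generators of a large class of Markov processes, with an
abstract martingale term, by developing a compactness theory for such
processes and their parts. Klimsiak and Rozkosz \cite{KR2} give short
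analytic proofs for a single equation, with $f(\cdot,u)$ integrable, and
refer to \cite{K2} for systems.

We prove the full theorem of \cite{K1} (Theorem~\ref{th:main} below) using
two observations. The first is that no localization of the energy is
needed. A test function that points in the direction of $u$ does not see
the orthogonal part of $f$. Projection onto a ball gives such a test
function, and it yields a global $H^1_0$ bound for the truncations.
Projection onto a cone gives another, and it yields a pointwise bound by
the potential of $|\mu|$. The second observation is that, for a fixed
starting point and fixed times $0<s<t$, the map
$h\mapsto\int_s^th(X_r)\,dB_r$ is bounded from $L^2(\Omega)$ to $L^2(P_x)$.
Hence weak convergence of the truncations already suffices to pass to the
limit in the stochastic equation, and the limit appears with its gradient
representation. Besides textbook facts on the linear equation, the proof
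uses only the theorems of Schauder and Rellich and elementary martingale
theory. No result of \cite{K1,K2,KR1,KR2} is used.

The individual tools have a history. The approximating problems, the
pointwise bound and its use for dominated convergence are those of
\cite{K1}. Compactness through truncations goes back to \cite{BG,B6}; for
systems see \cite{DHM,L}. The scalar form of Lemma~\ref{lm:proj}, and the
resulting capacity bound for level sets, appear in \cite{KR2}. Proving
domination by projecting onto a cone is an idea of Ouhabaz \cite{O1,O2}.
Our contribution is to combine these tools with the weak limit just
described, so that the analysis on finely open sets disappears.

Section~\ref{sec:exist} contains the proof. For completeness it also
includes the uniqueness statement of \cite{K1}, which holds under
\begin{enumerate}
\item[(A4$'$)] $\langle f(x,y)-f(x,z),y-z\rangle\le0$ for a.e.\ $x$ and all
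$y,z\in\R^n$.
\end{enumerate}
In Section~\ref{sec:sob} we note that our solution belongs to
$W^{1,q}_0(\Omega)$ for $1\le q<d/(d-1)$. In \cite{K1} this property, and
the finite energy of the truncations, are obtained under the additional
assumption $f(\cdot,u)\in L^1(\Omega)$.

\section{Preliminary results}\label{sec:prelim}

A vector-valued object is said to belong to a class if all its components
do. We write $m$ for Lebesgue measure and
\[
\E(u,w)=\frac12\int_\Omega\nabla u\cdot\nabla w\,dm,\qquad u,w\in\Hz,
\]
with summation over the components in the vector case. The capacity of $\E$
is denoted by $\capa$, and ``q.e.'' means outside a set of capacity zero.
The class $\M_{0,b}$ of bounded diffuse measures consists of the finite
signed Borel measures that do not charge such sets. For a vector measure
$\mu$, we let $|\mu|$ be its variation with respect to the Euclidean norm
and put $\|\mu\|=|\mu|(\Omega)$.

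Let $\Omega\cup\{\dagger\}$ be the one-point compactification of $\Omega$.
All functions are extended by $0$ at $\dagger$. Under $P_x$, let $B$ be a
Brownian motion started at $x$, and let $\zeta$ be its exit time from
$\Omega$. Put $X_t=B_t$ for $t<\zeta$ and $X_t=\dagger$ for $t\ge\zeta$, and
let $(\F_t)$ be the usual augmented filtration of $X$. The Gaussian density
gives, for all $x\in\Omega$ and $t>0$,
\begin{equation}\label{eq:heat}
E_x|h(X_t)|\le(2\pi t)^{-d/2}\|h\|_{L^1(\Omega)}.
\end{equation}
Thus a property that holds a.e.\ in $\Omega$ holds a.s.\ at $X_t$ on
$\{t<\zeta\}$, for each $t>0$. By Fubini's theorem, it also holds a.s.\ at
$X_t$ for almost all $t<\zeta$. In particular we may assume that $f$ is
Borel and that (A3) and (A4) hold for every $x$. We abbreviate
$f(\cdot,u(\cdot))$ to $f(u)$.

A Borel function $u$ belongs to $\Cz$ if its restriction to
$(\Omega\cup\{\dagger\})\setminus U$ is continuous for open sets
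$U\subset\Omega$ of arbitrarily small capacity. Such a function is in
particular quasi-continuous. A Borel set $G$ is finely open if
$\tau_G=\inf\{t>0:X_t\notin G\}$ is $P_x$-a.s.\ positive for each $x\in G$.
A MAF is a continuous additive functional $M$ of $X$ with $E_xM_t^2<\infty$
and $E_xM_t=0$ for all $t$ and q.e.\ $x$.

We use the following standard facts from \cite{FOT}. Statements about paths
hold $P_x$-a.s.\ for q.e.\ $x$.

\begin{enumerate}
\item[(P1)] (\cite[Sections 2.1, 4.1, 4.2]{FOT}.) Every $w\in\Hz$ has a
version in $\Cz$, which we always use, and
$\capa(|w|\ge k)\le k^{-2}\E(w,w)$ for $k>0$. Functions in $\Cz$ that agree
a.e.\ agree q.e. If $w\in\Cz$, then $t\mapsto w(X_t)$ is continuous on
$[0,\infty)$. From any starting point, $X$ a.s.\ avoids a given set of
capacity zero at all positive times.

\item[(P2)] (\cite[Sections 2.2, 5.1]{FOT}.) The Revuz correspondence
assigns to $\nu\in\M_{0,b}$ a continuous additive functional $A^\nu$,
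linearly in $\nu$. One has $A^m_t=t\wedge\zeta$, and
$dA^{h\nu}_t=h(X_t)\,dA^\nu_t$ for Borel $h\in L^1(|\nu|)$. Let $\nu\ge0$.
Then $A^\nu$ is nondecreasing, and the Green potential
$R\nu(x)=E_xA^\nu_\zeta$ is finite q.e. There are also closed sets
$F_1\subset F_2\subset\cdots$ with $\nu(\Omega\setminus\bigcup_jF_j)=0$ such
that each $\one_{F_j}\nu$ has finite energy, that is,
$\int_{F_j}|\varphi|\,d\nu\le c_j\E(\varphi,\varphi)^{1/2}$ for all
$\varphi\in\Hz$.

\item[(P3)] (\cite[Sections 5.1, 5.2, 5.6]{FOT}.) For $w\in\Hz$, the It\^o
integral $\int_0^t\nabla w(X_r)\,dB_r$ has a version $M^{[w]}$ that is a
MAF. Suppose that $\nu\in\M_{0,b}$, that $|\nu|$ has finite energy, and
that $\E(w,\varphi)=\int\varphi\,d\nu$ for all $\varphi\in\Hz$. Then
$w=R\nu^+-R\nu^-$ q.e., and
\[
w(X_t)=w(X_0)-A^\nu_t+M^{[w]}_t,\qquad t\ge0.
\]
\end{enumerate}
The last formula is Fukushima's decomposition for Brownian motion. Its
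martingale part is the It\^o integral because the two agree for
$w\in C_c^\infty(\Omega)$, by It\^o's formula, and both depend continuously
on $w$ in the energy norm.

The remaining definitions are those of \cite{K1}. For a Borel function $u$,
with each probabilistic condition required for q.e.\ $x$, we say that
\begin{itemize}
\item $u\in qL^1_{loc}(\Omega)$ if, $P_x$-a.s.,
$\int_0^t|u(X_r)|\,dr<\infty$ for all $t<\zeta$;
\item $u$ is of class (FD) if the variables $u(X_\tau)$, with $\tau$
ranging over all stopping times, are uniformly integrable under $P_x$;
\item $u\in\mathcal{FS}^q$ if $u$ is quasi-continuous and
$E_x\sup_{t\ge0}|u(X_t)|^q<\infty$;
\item $u\in\Hloc$ if $\Omega$ is covered q.e.\ by finely open sets, on each
of which $u$ agrees q.e.\ with a function from $\Hz$. On such a set
$\nabla u$ is the gradient of that function.
\end{itemize}
A local additive functional $M$ belongs to $\M_{loc}$ if there are finely
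open sets $G_1\subset G_2\subset\cdots$ covering $\Omega$ q.e.\ and MAFs
$M^k$ such that $M=M^k$ on $[0,\tau_{G_k})$, $P_x$-a.s.\ for q.e.\ $x$.

\begin{definition}
A function $u:\Omega\to\R^n$ is a \emph{probabilistic solution} of
\eqref{eq:main} if
\begin{enumerate}
\item[(a)] $u$ is of class (FD);
\item[(b)] $u\in\Cz$;
\item[(c)] $f(u)\in qL^1_{loc}(\Omega)$;
\item[(d)] for some $M\in\M_{loc}$, for q.e.\ $x$ and every stopping time
$\tau<\zeta$, $P_x$-a.s.,
\[
u(X_t)=u(X_\tau)+\int_t^\tau f(u)(X_r)\,dr+\int_t^\tau dA^\mu_r
-\int_t^\tau dM_r,\qquad 0\le t\le\tau.
\]
\end{enumerate}
\end{definition}

\section{Existence and uniqueness of probabilistic solutions}
\label{sec:exist}

We dispose of uniqueness first. The argument is essentially that of
\cite[Proposition 3.1]{K1}, and it plays no role in the existence proof.

\begin{proposition}\label{pr:unique}
Under {\rm(A4$'$)}, any two probabilistic solutions of \eqref{eq:main}
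agree q.e.
\end{proposition}

\begin{proof}
Let $u,u'$ be solutions with functionals $M,M'$, and put $Y=(u-u')(X)$. For
q.e.\ $x$, the exit times in the definition of $\M_{loc}$ increase to
$\zeta$ (see \cite[Section 5.5]{FOT}). So there are stopping times
$\tau_l<\zeta$ increasing to $\zeta$ such that each
$(M-M')_{\cdot\wedge\tau_l}$ is a square integrable martingale. Apply
It\^o's formula to $(\varepsilon^2+|Y|^2)^{1/2}$. Its two finite variation
terms are nondecreasing, by (A4$'$) and by convexity. Hence
$|Y_0|\le\varepsilon+E_x|Y_{\tau_l}|$. The last expectation tends to $0$ by
(a), (b) and (P1), and $\varepsilon>0$ is arbitrary.
\end{proof}

Both a priori estimates rest on the next lemma.

\begin{lemma}\label{lm:proj}
Let $\Pi$ be the nearest point projection onto a closed convex subset of
$\R^N$ containing $0$. If $w\in H^1_0(\Omega;\R^N)$, then $\Pi(w)\in\Hz$
and
\[
\E(\Pi(w),\Pi(w))\le\E(w,\Pi(w)).
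\]
\end{lemma}

\begin{proof}
Adding $\langle y-\Pi y,\Pi y-\Pi z\rangle\ge0$ to the same inequality with
$y$ and $z$ exchanged gives
\[
|\Pi y-\Pi z|^2\le\langle y-z,\Pi y-\Pi z\rangle .
\]
So $\Pi$ is Lipschitz, and since $\Pi0=0$ we have $\Pi(w)\in\Hz$. Extend
$w$ by zero, take $y=w(x+he_i)$ and $z=w(x)$, integrate over $\R^d$ and
divide by $h^2$. As $h\to0$, the difference quotients converge in $L^2$ to
the partial derivatives. It remains to sum over $i=1,\dots,d$.
\end{proof}

For $k\in\N$, let $T_k(y)=ky/\max(|y|,k)$ be the projection of $\R^n$ onto
the ball of radius $k$. Put $\lambda=|\mu|$, choose sets $F_j$ for
$\lambda$ as in (P2), and define
\[
v=R\lambda,\qquad \lambda_j=\one_{F_j}\lambda,\qquad
\mu_j=\one_{F_j}\mu,\qquad f_j=T_j\circ f .
\]

\begin{lemma}\label{lm:approx}
Assume {\rm(A1), (A3)} and {\rm(A4)}. For each $j\in\N$ there is
$u_j\in H^1_0(\Omega;\R^n)$ such that
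\begin{equation}\label{eq:approx}
\E(u_j,\varphi)=\int\langle\varphi,f_j(u_j)\rangle\,dm
+\int\langle\varphi,d\mu_j\rangle,\qquad\varphi\in H^1_0(\Omega;\R^n).
\end{equation}
It satisfies
\begin{equation}\label{eq:bounds}
\E(T_k(u_j),T_k(u_j))\le k\|\mu\|\quad\text{for all }k,\qquad
|u_j|\le v\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Send $w\in L^2(\Omega;\R^n)$ to the solution of the linear problem obtained
from \eqref{eq:approx} by writing $f_j(w)$ in place of $f_j(u_j)$. Since
$f_j$ is bounded and continuous in $y$, this map is continuous on $L^2$.
Its range is bounded in $\Hz$, hence relatively compact in $L^2$.
Schauder's theorem gives a fixed point $u_j$.

The function $f_j$ inherits (A4). Therefore, if $\varphi\in\Hz$ is at a.e.\
point a nonnegative multiple of $u_j$, then
\begin{equation}\label{eq:test}
\E(u_j,\varphi)\le\int|\varphi|\,d\lambda_j .
\end{equation}
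Taking $\varphi=T_k(u_j)$ and using Lemma~\ref{lm:proj}, we get the first
bound.

For the second, let $v_j\in\Hz$ solve $\E(v_j,\psi)=\int\psi\,d\lambda_j$
for all $\psi\in\Hz$. By (P2) and (P3), $0\le v_j=R\lambda_j\le v$ q.e. The
projection onto the cone $\{(z,\rho)\in\R^n\times\R:|z|\le-\rho\}$ is
given, for $\sigma\ge0$, by
\[
\Pi(y,\sigma)=\tfrac12(|y|-\sigma)^+\Big(\frac{y}{|y|},-1\Big),
\]
read as $0$ when $y=0$. Put $(\varphi,\psi)=\Pi(u_j,v_j)$. Then $\varphi$
is a nonnegative multiple of $u_j$, and $\psi=-|\varphi|$ q.e. By
Lemma~\ref{lm:proj} and \eqref{eq:test},
\[
\E(\varphi,\varphi)+\E(\psi,\psi)\le\E(u_j,\varphi)+\E(v_j,\psi)
\le\int(|\varphi|+\psi)\,d\lambda_j=0.
\]
Hence $\psi=0$, which means that $|u_j|\le v_j$ a.e.
\end{proof}

The first part of the following theorem is \cite[Theorem 3.5]{K1}.

\begin{theorem}\label{th:main}
Under {\rm(A1)--(A4)}, problem \eqref{eq:main} has a probabilistic solution
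$u$ that belongs to $\Hloc$ and to $\mathcal{FS}^q$ for all $q\in(0,1)$.
For q.e.\ $x$, $P_x$-a.s., we have
$\int_0^\zeta|\nabla u(X_r)|^2\,dr<\infty$, and the functional in {\rm(d)}
is
\begin{equation}\label{eq:M}
M_t=\int_0^t\nabla u(X_r)\,dB_r,\qquad t\ge0.
\end{equation}
Moreover, $|u|\le R|\mu|$ q.e., and for each $k\in\N$ we have
$T_k(u)\in\Hz$ and $\E(T_k(u),T_k(u))\le k\|\mu\|$.
\end{theorem}

\begin{proof}
\emph{Step 1: the function $u$.}
By \eqref{eq:bounds}, Rellich's theorem and a diagonal argument, we may
pass to a subsequence along which, for every $k$,
\[
T_k(u_j)\to w_k\quad\text{weakly in $\Hz$ and a.e.}
\]
Then $\E(w_k,w_k)\le k\|\mu\|$, so (P1) gives
\[
\capa(|w_k|\ge k)\le\|\mu\|/k,\qquad
T_k(w_l)=w_k\quad\text{q.e. for }l\ge k.
\]
Thus the sets $\{|w_k|<k\}$ cover $\Omega$ q.e., and on the $k$th of them
$w_l=w_k$ q.e.\ for all $l\ge k$. Hence there is a Borel function
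$u:\Omega\to\R^n$ with $T_k(u)=w_k$ q.e.\ for every $k$. At almost every
point of $\{|u|<k\}$ we have $T_k(u_j)\to u$, and so $u_j=T_k(u_j)$ for
large $j$. Therefore $u_j\to u$ a.e., and $|u|\le v$ a.e.

The function $u$ agrees with $w_k\in\Cz$ outside a set of capacity at most
$\|\mu\|/k$. As $k$ is arbitrary, (b) holds. Let $N$ be a Borel set of
capacity zero such that $u(X)$ is $P_x$-a.s.\ continuous for $x\notin N$.
By (P1), the sets $G_k=\{|u|<k\}\setminus N$ are finely open. They increase
to $\Omega\setminus N$, and $u=w_k$ q.e.\ on $G_k$. So $u\in\Hloc$, with
$\nabla u=\nabla w_k$ a.e.\ on $G_k$.

\smallskip
\emph{Step 2: a bound along paths.}
From now on we apply (A2) and (P1)--(P3) to countably many functions and
measures. Fix $x$ outside the union of their exceptional sets; in
particular $v(x)<\infty$. All almost sure statements refer to $P_x$. Let
$Z$ be the right continuous version of the uniformly integrable martingale
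$E_x(A^\lambda_\zeta\mid\F_t)$, and put $Z^*=\sup_tZ_t$. By the Markov
property,
\[
v(X_t)=E_x(A^\lambda_\zeta-A^\lambda_t\mid\F_t)\le Z_t .
\]
Since $|u|\le v$ and $|u_j|\le v$ a.e., it follows from \eqref{eq:heat}
that, a.s.,
\begin{equation}\label{eq:path}
|u(X_t)|\le Z_t,\qquad |u_j(X_t)|\le Z_t\quad\text{for all }j,
\end{equation}
for all rational $t>0$. By right continuity this holds for all $t\ge0$.
This proves (a), and at $t=0$ it gives $|u(x)|\le v(x)$. Doob's inequality
$P_x(Z^*\ge a)\le v(x)/a$ shows that $E_x(Z^*)^q<\infty$ for $q\in(0,1)$,
so $u\in\mathcal{FS}^q$.

The events $\Lambda_k=\{Z^*<k\}$ increase to an event of probability one.
On $\Lambda_k$, \eqref{eq:path} gives
\begin{equation}\label{eq:dom}
|f(u)(X_r)|\le g_k(X_r),\qquad |f_j(u_j)(X_r)|\le g_k(X_r),\qquad r\ge0.
\end{equation}
So (c) follows from (A2).

\smallskip
\emph{Step 3: the martingale.}
The gradients of two Sobolev functions agree a.e.\ on the set where the
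functions agree. Hence, a.s.\ on $\Lambda_k$,
\begin{equation}\label{eq:grad}
\nabla u(X_r)=\nabla w_k(X_r),\qquad
\nabla u_j(X_r)=\nabla T_k(u_j)(X_r)\qquad\text{for a.e. }r.
\end{equation}
By (P2) for the measures $|\nabla w_k|^2m$, we conclude that
$\int_0^\zeta|\nabla u(X_r)|^2\,dr<\infty$ a.s. So \eqref{eq:M} defines a
continuous local martingale $M$.

Two It\^o integrals agree a.s.\ on any event on which their integrands
agree for a.e.\ $r$, since their difference has zero quadratic variation
there. Thus $M=M^{[w_k]}$ on $\Lambda_k$. The sequence $M^{[w_k]}$ is
therefore a.s.\ eventually constant, and its limit is a version of $M$ that
does not depend on $x$ and is an additive functional. Since
$\nabla u=\nabla w_k$ a.e.\ on $G_k$, we also have $M=M^{[w_k]}$ on
$[0,\tau_{G_k})$. Hence $M\in\M_{loc}$.

\smallskip
\emph{Step 4: the equation.}
Fix $k$ and $0<s<t$. For $h\in L^2(\Omega;\R^{n\times d})$ put
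$I(h)=\int_s^th(X_r)\,dB_r$. By It\^o's isometry and \eqref{eq:heat},
\[
E_x|I(h)|^2\le(t-s)(2\pi s)^{-d/2}\|h\|^2_{L^2(\Omega)}.
\]
A bounded linear operator is weakly continuous, so
\begin{equation}\label{eq:weak}
I(\nabla T_k(u_j))\to I(\nabla w_k)\quad\text{weakly in }L^2(P_x).
\end{equation}
On the other hand, \eqref{eq:approx}, (P3) and \eqref{eq:grad} show that
a.s.\ on $\Gamma=\Lambda_k\cap\{t<\zeta\}$,
\[
I(\nabla T_k(u_j))=u_j(X_t)-u_j(X_s)+\int_s^tf_j(u_j)(X_r)\,dr
+\int_s^t\one_{F_j}(X_r)\,dA^\mu_r .
\]
Every term on the right converges a.s.\ on $\Gamma$. For the first two this
follows from \eqref{eq:heat}, because $u_j\to u$ a.e. For the third, use
that $f_j(u_j)\to f(u)$ a.e.\ by (A3), and apply dominated convergence with
\eqref{eq:dom} and (A2). The fourth differs from $A^\mu_t-A^\mu_s$ by at
most $\int_0^\zeta\one_{\Omega\setminus F_j}(X_r)\,dA^\lambda_r$. This
tends to $0$ because $A^\lambda_\zeta<\infty$ and
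$\lambda(\Omega\setminus\bigcup_jF_j)=0$.

By Egorov's theorem, the almost sure limit on $\Gamma$ coincides there with
the weak limit in \eqref{eq:weak}. The latter equals $M_t-M_s$ on $\Gamma$,
by Step 3. Letting $k\to\infty$, we obtain, a.s.\ on $\{t<\zeta\}$,
\[
M_t-M_s=u(X_t)-u(X_s)+\int_s^tf(u)(X_r)\,dr+A^\mu_t-A^\mu_s .
\]
Almost surely this holds for all rational $0<s<t<\zeta$ at once, and then,
by continuity, for all $0\le s\le t<\zeta$. This gives (d).
\end{proof}

\section{Sobolev regularity}\label{sec:sob}

Because the energy bound in \eqref{eq:bounds} is global, the argument of
Boccardo and Gallou\"et \cite{BG} applies with no information on the
integrability of $f(u)$.

\begin{corollary}
The solution constructed in Theorem~\ref{th:main} belongs to
$W^{1,q}_0(\Omega)$ for $1\le q<d/(d-1)$.
\end{corollary}

\begin{proof}
We may assume $q>1$. Choose a finite $p$ such that $\Hz\subset L^p(\Omega)$
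and $q<2p/(p+2)$. One can take $p=2d/(d-2)$ if $d\ge3$, and any large $p$
if $d=2$. Sobolev's inequality and \eqref{eq:bounds} give
$m(|u_j|\ge k)\le Ck^{-p/2}$, with $C$ independent of $j$ and $k$. By
H\"older's inequality and \eqref{eq:bounds} at level $2k$,
\[
\int_{\{k\le|u_j|<2k\}}|\nabla u_j|^q\,dm
\le C'k^{\frac q2-\frac p2(1-\frac q2)} .
\]
The exponent is negative, so these bounds are summable over
$k=1,2,4,\dots$. The integral over $\{|u_j|<1\}$ is controlled by
\eqref{eq:bounds} at level $1$. Thus $(u_j)$ is bounded in the reflexive
space $W^{1,q}_0(\Omega)$, and its a.e.\ limit $u$ belongs to that space.
\end{proof}

\end{document}
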